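\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A scalar-plus-compact space without reflexive subspaces]{A short construction of a scalar-plus-compact space without reflexive subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

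\thanks{{\em 2020 Mathematics Subject Classification:} Primary 46B03, 46B06, 46B25, 46B45.}

\begin{abstract}
Argyros and Motakis proved that there is a hereditarily indecomposable $\mathscr{L}_\infty$-space with separable dual which contains no boundedly complete basic sequence, hence no reflexive subspace, and on which every operator is a compact perturbation of a scalar. We give a short, self-contained proof. The space is defined by a single Bourgain-Delbaen recursion with increasing weights, and its conditional structure comes from one inequality. The proof uses no averages of functionals, no tree of special sequences, no auxiliary space and no basic inequality.
\end{abstract}

\maketitle

\section*{Introduction}

A separable $\mathscr{L}_\infty$-space is the closure of an increasing union of finite dimensional subspaces that are uniformly isomorphic to $\ell_\infty^n$'s. This local condition says surprisingly little about infinite dimensional subspaces. J. Bourgain and F. Delbaen \cite{BD} found such spaces without copies of $c_0$. S. A. Argyros and R. G. Haydon \cite{AH} found one that is hereditarily indecomposable (HI), meaning that no subspace is the topological direct sum of two infinite dimensional subspaces. Their space was the first with the scalar-plus-compact property.

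The Argyros-Haydon space is saturated with reflexive subspaces. Bourgain had asked whether every $\mathscr{L}_\infty$-space contains $c_0$, $\ell_1$ or a reflexive subspace \cite[Problem 4, page 46]{B}. Among general Banach spaces a counterexample is due to W. T. Gowers \cite{G}. Bourgain's question was settled by Argyros and P. Motakis, with the main theorem of \cite{AM}. The purpose of this paper is to give a simpler proof of that theorem.

\begin{thm*}
There exists an infinite dimensional real Banach space $\X$ with the following properties.
\begin{itemize}
\item[(i)] It is a $\mathscr{L}_\infty$-space with a shrinking basis, and $\X^*$ is isomorphic to $\ell_1$.
\item[(ii)] It contains no boundedly complete basic sequence.
\item[(iii)] It is hereditarily indecomposable.
\item[(iv)] Every bounded linear operator on $\X$ has the form $\la I+K$, with $\la\in\R$ and $K$ compact.
\end{itemize}
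In particular, $\X$ contains neither $c_0$, nor $\ell_1$, nor an infinite dimensional reflexive subspace.
\end{thm*}

To our knowledge, the only earlier proof is the one in \cite{AM}. There the space is a quotient of a larger Bourgain-Delbaen space, selected by means of a tree of special sequences and four kinds of averages of functionals. It is studied through an index of block sequences, $c_0$ spreading models, and the basic inequality of \cite{AH}, which transfers estimates from a mixed-Tsirelson space. Operators are first shown to be scalar plus strictly singular, and compactness is a further step. None of this is needed below. The only results we quote in the proof are Ramsey's theorem and textbook facts about bases.

We describe the three points on which the proof rests. The norming functionals of weight $j$ have the form
\[
e_\ga^*=\frac{1}{m_j}\sum_{r=1}^a\al_rf_r+\sum_{r=1}^a d_{\xi_r}^*,\qquad a\le n_j,
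\]
where the $f_r$ are earlier norming functionals and the $d^*_{\xi_r}$ are coordinate functionals.

First, the weight of $f_r$ must lie beyond the supports of the preceding terms. As a result, every seminormalized block sequence is detected by functionals whose weights tend to infinity (Lemma \ref{detect}). Thus no averages have to be formed.

Second, every integer $i$ serves as the name of a vector $z_i$, and a functional of weight $i$ may be appended to $\al_1f_1,\ldots,\al_{r-1}f_{r-1}$ only if the sums of these terms are not large at $z_i$. By Ramsey's theorem, this can always be arranged by passing to a subsequence and alternating signs (Lemma \ref{ramsey}). On the other hand, suppose that $x_k$ is an exact vector whose index names $x_1+\cdots+x_{k-1}$, for every $k$. Then the last $f_r$ whose weight matches one of these indices controls the terms before it, and the series $\sum_k x_k$ has bounded partial sums (Proposition \ref{main estimate}).

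Third, for an operator $T$ we consider the limits of pairs $(h_k(u_k),h_k(Tu_k))$, where $(u_k)_k$ is a rapidly increasing sequence and the weights of the $h_k$ tend to infinity. All these limits lie on one line in $\R^2$ (Lemma \ref{line}). The slope of the line is the scalar in (iv), and the same lemma gives (iii).

Much of the framework is borrowed. The recursion is that of \cite{BD} in the form given in \cite{AH}. The use of a multiple of one functional at each step, instead of a convex combination, appears in the work of A. Manoussakis, A. Pelczar-Barwacz and M. \'Swi\k{e}tek \cite{MPS}. Saturation under constraints originates with E. Odell and Th. Schlumprecht \cite{OS} and was applied to $\mathscr{L}_\infty$-spaces in \cite{AGM} and \cite{AM}. The variant with increasing weights was introduced by Argyros and Motakis \cite{AM3} for spaces with an unconditional basis. Coding by weights goes back to B. Maurey and H. P. Rosenthal \cite{MR}. The idea of coding vectors, and of keeping their sums bounded by means of alternating signs and a Ramsey argument, is from \cite{AM2} and \cite{AM}. Rapidly increasing sequences, exact vectors and dependent sequences descend from \cite{S} and \cite{GM}. Proposition \ref{ris exist} is a form of R. C. James' blocking argument \cite{J}, and Proposition \ref{ris test} is the splitting argument of \cite[Section 5]{AH}. What we believe to be new is the replacement of the tree and the averages by the inequality (C3) below, its combination with increasing weights, and the treatment of operators in Lemma \ref{line}.

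We do not claim that $\X$ is isomorphic to the space of \cite{AM}, and we do not discuss the additional results of that paper on self-determined sets and quotients.

\section{The definition of the space $\X$}

In this section we define the norming functionals and show that they produce a $\mathscr{L}_\infty$-space with a basis.

\subsection{Notation}
We write $(d_\ga)_{\ga\in\N}$ for the unit vectors of $c_{00}$ and $(d_\ga^*)_{\ga\in\N}$ for the coordinate functionals. Supports of vectors, and of finite linear combinations of the $d^*_\ga$, always refer to these systems. An inequality such as $p<x$, $x<p$ or $x<y$ means that it holds for all elements of the supports involved. The natural projection onto the first $q$ coordinates is $P_q$, and $\|x\|_{\ell_1}=\sum_\ga|d_\ga^*(x)|$.

A \emph{block sequence} is a sequence $(x_k)_k$ for which there are integers $0\le q_0<q_1<\cdots$ with $\supp x_k\subset(q_{k-1},q_k]$. Zero terms are allowed. Note that $k\le x_k$. For a finite set $I$ we put $x_I=\sum_{k\in I}x_k$.

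We use the following standard facts (see \cite[Sections 1.a and 1.b]{LT}). The first three are gliding hump arguments, valid in any space with a basis.
\begin{itemize}
\item[(F1)] Every weakly null sequence has a subsequence $(y_k)_k$ such that $\|y_k-v_k\|\to0$ for some block sequence $(v_k)_k$.
\item[(F2)] Every basic sequence has a block basis that is equivalent to a normalized block sequence.
\item[(F3)] If $Y$ is an infinite dimensional subspace and $\e>0$, there is a normalized block sequence such that every unit vector in its closed span is within $\e$ of the unit sphere of $Y$.
\item[(F4)] Block bases of boundedly complete basic sequences are boundedly complete. Every infinite dimensional reflexive space contains a boundedly complete basic sequence.
\end{itemize}

Set $m_1=32$, $n_j=2^{m_j}$ and $m_{j+1}=n_j^2$. Then each $n_j$ is even, $n_j^\e/m_j\to\infty$ for every $\e>0$, and
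\begin{equation}\label{parameters}
\sum_j\frac1{m_j}\le\frac14,\qquad 2m_j^2\le n_j,\qquad m_jn_j\le m_{j+1}.
\end{equation}
Fix a sequence $(z_i)_i$ in $c_{00}$ in which every vector with rational coordinates occurs infinitely often. Thus every $x\in c_{00}$ satisfies $\|z_i-x\|_{\ell_1}\le1$ for infinitely many $i$.

\subsection{The norming set}
An \emph{instruction} is a tuple $(j,\xi,\al,i,f)$, where $j,i\in\N$, $\xi\in\N\cup\{0\}$, $\al\in\Q\cap[-1,1]$ and $f$ is a finite rational combination of the $d_\ga^*$. Fix a list of the instructions in which each one occurs infinitely often.

We define functionals $e_\ga^*$ by recursion on $\ga\in\N$. Some integers $\ga$ also receive a \emph{weight}, which is a natural number, and an \emph{analysis}, which is a finite sequence of quadruples. We put $e_0^*=0$ and give $0$ the empty analysis. As soon as $e_1^*,\ldots,e_i^*$ are defined we set
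\[
|x|_i=\max_{\eta\le i}|e_\eta^*(x)|\quad(x\in c_{00}),\qquad K_i=4+4|z_i|_i.
\]
At step $\ga$, let $(j,\xi,\al,i,f)$ be the $\ga$-th instruction and test the following conditions.
\begin{itemize}
\item[(C1)] Either $\xi=0$, or $\xi<\ga$ and $\xi$ has weight $j$. Moreover, the analysis $(\al_r,i_r,f_r,\xi_r)_{r=1}^a$ of $\xi$ has length $a<n_j$.
\item[(C2)] We have $\max\{j,\xi\}<i<\ga$, and either $f=d_i^*$ or $f=e_\eta^*$ for some $\eta<\ga$ of weight $i$.
\item[(C3)] For $1\le t\le a$ we have $\big|\sum_{s=t}^a\al_sf_s(z_i)\big|\le K_i$.
\end{itemize}
If all three hold, then $\ga$ has weight $j$, its analysis is that of $\xi$ followed by $(\al,i,f,\ga)$, and
\begin{equation}\label{recursion}
e_\ga^*=e_\xi^*+\frac{\al}{m_j}f+d_\ga^*.
\end{equation}
Otherwise $\ga$ has no weight and $e_\ga^*=d_\ga^*$. This completes the recursion. For $i\in\N$ we define
\[
W_i=\{d_i^*\}\cup\{e_\ga^*:\ga\text{ has weight }i\},
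\]
and we refer to the elements of $W_i$ as functionals of weight $i$. Every $e_\ga^*$, $\ga\in\N$, belongs to some $W_i$.

Induction on $\ga$ shows that the elements of $W_i$ are supported in $[i,\infty)$ and have rational coefficients in $[-1,1]$, and that the following holds. If $\ga$ has weight $j$ and analysis $(\al_r,i_r,f_r,\xi_r)_{r=1}^a$, then $a\le n_j$, $f_r\in W_{i_r}$, and
\begin{gather}
e_\ga^*=\sum_{r=1}^a\Big(\frac{\al_r}{m_j}f_r+d_{\xi_r}^*\Big),\label{analysis}\\
j<i_1\le f_1<\xi_1<i_2\le f_2<\xi_2<\cdots<i_a\le f_a<\xi_a=\ga.\label{order}
\end{gather}
Each $\xi_r$ has weight $j$, and its analysis consists of the first $r$ terms of the analysis of $\ga$. We always put $\xi_0=0$. In particular,
\begin{equation}\label{between}
e_\ga^*(x)=\frac{\al_r}{m_j}f_r(x)\qquad\text{whenever }\xi_{r-1}<x<\xi_r.
\end{equation}

Since each instruction occurs infinitely often, we have the following rule.

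\begin{lem}\label{extend}
Let $j\in\N$, and let $\xi$ be either $0$ or an integer of weight $j$ whose analysis has length less than $n_j$. Let $i>\max\{j,\xi\}$ satisfy (C3), let $f\in W_i$ and let $\al\in\Q\cap[-1,1]$. Then there are arbitrarily large $\ga$ of weight $j$ whose analysis is that of $\xi$ followed by $(\al,i,f,\ga)$.\qed
\end{lem}

\begin{dfn}
For $x\in c_{00}$ set
\[
\|x\|_i=\sup_{f\in W_i}|f(x)|,\qquad \|x\|=\sup_{i\in\N}\|x\|_i.
\]
The space $\X$ is the completion of $(c_{00},\|\cdot\|)$.
\end{dfn}

Observe that $\max_\ga|d^*_\ga(x)|\le\|x\|\le\|x\|_{\ell_1}$, and that $\|x\|_i=0$ if $x<i$.

\subsection{The $\mathscr{L}_\infty$ structure}
The functional $e_\ga^*-d_\ga^*$ is supported in $[1,\ga)$. Hence $x\mapsto(e_\ga^*(x))_{\ga\le q}$ is a bijection from $\langle d_1,\ldots,d_q\rangle$ onto $\R^q$, and $|x|_q=|P_qx|_q$ for all $x\in c_{00}$.

\begin{prp}\label{local}
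Let $x$ be supported in $[1,q]$.
\begin{itemize}
\item[(i)] We have $|x|_q\le\|x\|\le3|x|_q$.
\item[(ii)] If $d_j^*(x)=0$ and $e_\ga^*(x)=0$ for every $\ga\le q$ of weight $j$, then $\|x\|_j\le\|x\|/m_j$.
\end{itemize}
Consequently $\X$ is a $\mathscr{L}_\infty$-space, and $(d_\ga)_\ga$ is a basis of $\X$ with $\|P_q\|\le3$.
\end{prp}

\begin{proof}
Let $\ga>q$ have weight $j$, and let $r$ be least with $\xi_r>q$ in its analysis. By \eqref{analysis} and \eqref{order},
\[
e_\ga^*(x)=e_{\xi_{r-1}}^*(x)+\frac{\al_r}{m_j}f_r(x),
\]
where $\xi_{r-1}\le q$ is either $0$ or of weight $j$. This proves (ii). It also shows that $|e_\ga^*(x)|\le|x|_q+\|x\|/m_1$, an inequality that is trivial for all other $\ga$. By \eqref{recursion}, $|d_\ga^*(x)|\le2|x|_q+\|x\|/m_1$ for $\ga\le q$. Therefore $\|x\|\le2|x|_q+\|x\|/32$, which gives (i).

By (i), $\langle d_1,\ldots,d_q\rangle$ is $3$-isomorphic to $\ell_\infty^q$, and $\|P_qy\|\le3|y|_q\le3\|y\|$ for every $y\in c_{00}$.
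\end{proof}

\section{Functionals of large weight}

The two lemmas of this section supply the lower estimates for block sequences. We call a sequence of functionals $(h_k)_k$ \emph{escaping} if $h_k\in W_{w_k}$ for some integers $w_k\to\infty$.

\begin{lem}\label{detect}
Let $(v_k)_k$ be a bounded block sequence that is not norm null. After passing to a subsequence, there is an escaping sequence $(h_k)_k$ such that $(h_k(v_k))_k$ converges to a non-zero limit.
\end{lem}

\begin{proof}
We may assume that $\|v_k\|\ge\delta>0$ for all $k$. Choose $g_k\in W_{j_k}$ with $|g_k(v_k)|>\|v_k\|/2$. If $(j_k)_k$ is unbounded, a subsequence of $(g_k)_k$ will do. Otherwise we may assume that $j_k=j$ for all $k$.

Let $k>j$. As $k\le v_k$, we have $g_k\ne d_j^*$, so $g_k$ has the form \eqref{analysis}. The functionals $d_{\xi_r}^*$ with $\xi_r<k$ vanish at $v_k$. By \eqref{order}, so do the $f_r$ with $i_r<k$, except perhaps the last one, and this one contributes at most $\|v_k\|/m_j\le\|v_k\|/4$. There remain at most $2n_j$ terms. Each is a functional of weight at least $k$, multiplied by a scalar in $[-1,1]$. One of these functionals, which we call $h_k$, satisfies $|h_k(v_k)|\ge\delta/(8n_j)$. Now pass to a subsequence along which $h_k(v_k)$ converges.
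\end{proof}

\begin{lem}\label{ramsey}
Let $(h_k)_k$ be escaping, let $(u_k)_k$ and $(v_k)_k$ be block sequences, and let $j,p\in\N$. There are $p<k_1<\cdots<k_{n_j}$ and $g\in W_j$ such that, for $1\le r\le n_j$,
\[
g(u_{k_r})=\frac{(-1)^r}{m_j}h_{k_r}(u_{k_r})\quad\text{and}\quad g(v_{k_r})=\frac{(-1)^r}{m_j}h_{k_r}(v_{k_r}).
\]
\end{lem}

\begin{proof}
Let $h_k\in W_{w_k}$ with $w_k\to\infty$. Choose an infinite set $L\subset(p,\infty)$ such that $j<w_k$ for $k\in L$, and $h_k<w_l$ for $k<l$ in $L$. For such $k<l$, Proposition \ref{local} gives
\[
|h_k(z_{w_l})|\le\|P_{w_l}z_{w_l}\|\le3|z_{w_l}|_{w_l}\le\tfrac34K_{w_l}.
\]
By Ramsey's theorem for pairs, we may shrink $L$ so that all the numbers $h_k(z_{w_l})/K_{w_l}$, with $k<l$ in $L$, lie in one interval of length $1/(4n_j)$. Pairing consecutive terms, we obtain
\begin{equation}\label{alternating}
\Big|\sum_{s=t}^a(-1)^sh_{k_s}(z_{w_l})\Big|\le\Big(\frac34+\frac14\Big)K_{w_l}=K_{w_l}
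\end{equation}
whenever $k_1<\cdots<k_a<l$ are in $L$ and $1\le t\le a<n_j$.

We choose $k_r$ and $\xi_r$ alternately, starting from $\xi_0=0$. Take $k_r\in L$ larger than the previous ones, with $k_r>\xi_{r-1}$ and $w_{k_r}>\xi_{r-1}$. By \eqref{alternating}, Lemma \ref{extend} applies. It gives $\xi_r$ of weight $j$, beyond the supports of $u_{k_r}$ and $v_{k_r}$, whose analysis is that of $\xi_{r-1}$ followed by $((-1)^r,w_{k_r},h_{k_r},\xi_r)$. By \eqref{between}, the functional $g=e^*_{\xi_{n_j}}$ is as required.
\end{proof}

\section{Rapidly increasing sequences}

We show that rapidly increasing sequences exist in every block subspace and that they suffice to test an operator for compactness.

\begin{dfn}
A bounded block sequence $(u_k)_k$ is a \emph{rapidly increasing sequence} (RIS) if
\[
\sup_i\Big(m_i\limsup_k\|u_k\|_i\Big)<\infty.
\]
It is a \emph{standard} RIS if $\|u_k\|\le1$ for all $k$ and, for each $i$, there is at most one $k$ with $\|u_k\|_i>1/m_i$.
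\end{dfn}

\begin{rmk}\label{standard}
Subsequences and scalar multiples of a RIS are RIS. If $(u_k)_k$ is a RIS, then $(cu_k)_k$ has a standard subsequence for every sufficiently small $c>0$. Indeed, after scaling we have $\|u_k\|\le1$ for all $k$ and $\limsup_k\|u_k\|_i<1/m_i$ for all $i$. Choose a subsequence and integers $q_1<q_2<\cdots$ such that $u_k\le q_k$ and $\|u_{k+1}\|_i\le1/m_i$ for all $i\le q_k$. Then $\|u_k\|_i>1/m_i$ is possible only for the least $k$ with $i\le q_k$.
\end{rmk}

\begin{prp}\label{ris exist}
The linear span of any normalized block sequence $(v_k)_k$ contains a normalized RIS.
\end{prp}

\begin{proof}
It is enough to find, for each $p\in\N$, a non-zero $y>p$ in the span such that $\|y\|_i\le3\|y\|/m_i$ for all $i\le p$. Successive vectors of this kind, with $p\to\infty$, form a RIS after normalization.

By Lemmas \ref{detect} and \ref{ramsey} there is $c>0$ with the following property. For every $j$ there are vectors $p<y_1<\cdots<y_{n_j}$, each of the form $\pm v_k$, with $\|y_1+\cdots+y_{n_j}\|\ge cn_j/m_j$. Let $\beta=1-1/m_p$, so that $n_p^{1-\beta}=2$, and fix $j$ with $cn_j^{1-\beta}/m_j\ge m_pn_p$. Let $\theta$ be the maximum of $\|y_I\|/(\#I)^\beta$ over the non-empty intervals $I\subset\{1,\ldots,n_j\}$. Fix $I$ at which it is attained and put $y=y_I$. Then $\|y\|\ge\theta\ge m_pn_p$.

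Let $\ga$ have weight $i\le p$ and analysis $(\al_r,i_r,f_r,\xi_r)_{r=1}^a$. The sets $I_r=\{k\in I:\xi_{r-1}<y_k<\xi_r\}$ are disjoint intervals. If $k\in I$ belongs to none of them, then either $\ga<y_k$, or $\min\supp y_k\le\xi_r\le\max\supp y_k$ for some $r\ge1$. The latter happens for at most $n_i$ values of $k$. By \eqref{between} and H\"older's inequality,
\[
|e_\ga^*(y)|\le n_i+\frac{\theta}{m_i}\sum_{r=1}^a(\#I_r)^\beta\le n_i+\frac{\theta}{m_i}n_p^{1-\beta}(\#I)^\beta=n_i+\frac{2\|y\|}{m_i}\le\frac{3\|y\|}{m_i}.
\]
Since also $d_i^*(y)=0$, the proof is complete.
\end{proof}

\begin{prp}\label{ris test}
Let $S$ be a bounded linear operator from $\X$ to a Banach space, such that $\|Su_k\|\to0$ for every RIS $(u_k)_k$. Then $\|S-SP_q\|\to0$. In particular, $S$ is compact.
\end{prp}

\begin{proof}
If not, there is a normalized block sequence $(x_k)_k$ with $\inf_k\|Sx_k\|>0$. Let $\supp x_k\subset(q_{k-1},q_k]$. For $N\in\N$, let $x_k^N$ be the vector supported in $[1,q_k]$ such that, for $\ga\le q_k$,
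\[
e_\ga^*(x_k^N)=\begin{cases}e_\ga^*(x_k)&\text{if $\ga$ has a weight and this weight is at most $N$,}\\0&\text{otherwise.}\end{cases}
\]
As $|x_k^N|_{q_{k-1}}=0$, this vector is supported in $(q_{k-1},q_k]$. By Proposition \ref{local}, both $x_k^N$ and $x_k-x_k^N$ have norm at most $3$, and for $i\le q_{k-1}$ we have
\[
\|x_k^N\|_i\le\frac3{m_i}\quad\text{if }i>N,\qquad\|x_k-x_k^N\|_i\le\frac3{m_i}\quad\text{if }i\le N.
\]
The first estimate shows that $(x_k^N)_k$ is a RIS for each fixed $N$. Hence there are $k_1<k_2<\cdots$ with $\|Sx_{k_N}^N\|\le1/N$. The second estimate shows that $(x_{k_N}-x_{k_N}^N)_N$ is a RIS. It follows that $\|Sx_{k_N}\|\to0$, a contradiction.
\end{proof}

\section{Estimates on dependent sequences}

This section contains the main upper estimate, from which we deduce parts (i) and (ii) of the Theorem.

\subsection{Exact vectors and dependent sequences}

\begin{dfn}
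A vector $x\in c_{00}$ is \emph{$j$-exact} if $j<x$, $\|x\|_j\le2$, and $\|x\|_i\le1/m_j$ for every $i>j$.

A finite or infinite sequence $(x_k)_k$ is \emph{dependent} if there are $j_1<j_2<\cdots$ such that each $x_k$ is $j_k$-exact and, for $k\ge2$,
\[
x_{k-1}<j_k\quad\text{and}\quad\|z_{j_k}-(x_1+\cdots+x_{k-1})\|_{\ell_1}\le1.
\]
\end{dfn}

\begin{lem}\label{exact}
Let $(u_k)_k$ be a standard RIS and let $j<k_1<\cdots<k_{n_j}$. For any choice of signs, the vector $x=(m_j/n_j)\sum_{r=1}^{n_j}\pm u_{k_r}$ is $j$-exact.
\end{lem}

\begin{proof}
We have $j<x$, and $\|x\|_i\le m_j/n_j+m_j/m_i$ for every $i$. This is at most $2$ if $i=j$. If $i>j$, it is at most $2m_j/n_j\le1/m_j$ by \eqref{parameters}.
\end{proof}

\begin{prp}\label{main estimate}
If $(x_k)_{k=1}^N$ is dependent, then $\|x_1+\cdots+x_N\|\le4$.
\end{prp}

\begin{proof}
In this proof $I$ denotes a non-empty subinterval of $\{1,\ldots,N\}$. Let $A\ge0$ be the least number such that
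\[
\|x_I\|_i\le\frac A{m_i}\qquad\text{for all $I$ and all }i<j_{\min I}.
\]
It exists because there are finitely many conditions. Put $M=2+A/m_1$.

Let $I$ and $i$ be arbitrary. The $k\in I$ with $j_k>i$ form an interval, to which the definition of $A$ applies. Among the $k\in I$ with $j_k\le i$, all but the last satisfy $x_k<i$. Applying exactness to the last one, we obtain
\begin{equation}\label{two bounds}
\|x_I\|\le M,\qquad\text{and}\qquad\|x_I\|_i\le\frac A{m_i}+\frac1{m_{j_{\min I}}}\quad\text{if }i\notin\{j_k:k\in I\}.
\end{equation}

We now estimate $A$. Fix $I$, and write $x=x_I$ and $p=j_{\min I}$. Let $\ga$ have weight $j<p$ and analysis $(\al_s,i_s,f_s,\xi_s)_{s=1}^a$. By exactness, every coordinate of $x$ has modulus at most $1/m_p$. Since $m_p\ge m_jn_j$,
\begin{equation}\label{part one}
m_j\sum_{s=1}^a|d^*_{\xi_s}(x)|\le1.
\end{equation}
Let $r$ be the largest index with $i_r\in\{j_k:k\in I\}$, and put $r=0$ if there is none. The $i_s$ are distinct, so \eqref{two bounds} and \eqref{parameters} give
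\begin{equation}\label{part two}
\sum_{s>r}|f_s(x)|\le\sum_{s>r}\Big(\frac A{m_{i_s}}+\frac1{m_p}\Big)\le\frac A4+1.
\end{equation}

Suppose that $r\ge1$, say $i_r=j_k$ with $k\in I$. Let $t\le r$ be least with $i_t\ge p$. For $s<t-1$ we have $f_s<i_{t-1}<p$, so $f_s(x)=0$. The functionals $f_r$ and $f_{t-1}$ (if $t>1$) have modulus at most $M$ at $x$. If $t<r$, it remains to consider
\[
h=\sum_{s=t}^{r-1}\al_sf_s.
\]
In this case $j_k>p$, so $k\ge2$. The functional $h$ has coefficients in $[-1,1]$ and is supported in $[p,j_k)$. On this interval $x$ coincides with $y=x_1+\cdots+x_{k-1}$, and $\|z_{j_k}-y\|_{\ell_1}\le1$. Condition (C3), which held at step $\xi_r$ of the recursion, says that $|h(z_{j_k})|\le K_{j_k}$. As $\|z_{j_k}\|\le\|y\|+1\le M+1$, we get
\[
|h(x)|=|h(y)|\le1+K_{j_k}\le5+4\|z_{j_k}\|\le4M+9.
\]
In all cases, therefore,
\begin{equation}\label{part three}
\Big|\sum_{s\le r}\al_sf_s(x)\Big|\le6M+9\le\frac A4+21.
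\end{equation}

Adding \eqref{part one}, \eqref{part two} and \eqref{part three} gives $m_j|e_\ga^*(x)|\le A/2+23$. Also $d_j^*(x)=0$. By the minimality of $A$ we conclude that $A\le A/2+23$. Hence $A\le46$ and $M\le4$.
\end{proof}

\subsection{The dual and the subspaces of $\X$}

\begin{cor}\label{shrinking}
Every RIS is weakly null, the basis $(d_\ga)_\ga$ is shrinking, and $\X^*$ is isomorphic to $\ell_1$.
\end{cor}

\begin{proof}
If some RIS is not weakly null, Remark \ref{standard} gives a standard RIS $(u_k)_k$ and $x^*\in\X^*$ with $x^*(u_k)\ge1$ for all $k$. By Lemma \ref{exact}, for each $j$ there is a $j$-exact vector $x$ with $x^*(x)\ge m_j$. But $\|x\|\le4$ by Proposition \ref{main estimate} with $N=1$. This is impossible for large $j$.

Proposition \ref{ris test} now applies to every $x^*\in\X^*$ and shows that the basis is shrinking. So the $e_\ga^*$, which have the same linear span as the $d_\ga^*$, span a dense subspace of $\X^*$. Given scalars $a_1,\ldots,a_q$, Proposition \ref{local} provides $x$ with $\|x\|\le3$ and $e_\ga^*(x)=\operatorname{sign}a_\ga$ for $\ga\le q$. Hence
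\[
\frac13\sum_{\ga\le q}|a_\ga|\le\Big\|\sum_{\ga\le q}a_\ga e_\ga^*\Big\|\le\sum_{\ga\le q}|a_\ga|.\qedhere
\]
\end{proof}

\begin{thm}\label{no bc}
The space $\X$ contains no boundedly complete basic sequence. In particular, it contains neither $\ell_1$ nor an infinite dimensional reflexive subspace.
\end{thm}

\begin{proof}
By (F2) and (F4) it suffices to show that no normalized block sequence $(v_k)_k$ is boundedly complete. Let $V$ be its linear span. By Proposition \ref{ris exist}, Remark \ref{standard} and Lemma \ref{detect}, there are a standard RIS $(u_k)_k$ in $V$, an escaping sequence $(h_k)_k$ and $c>0$ such that the numbers $h_k(u_k)$ have the same sign and modulus at least $c$.

Given $j$, apply Lemma \ref{ramsey} with $p=j$ and put $x=(m_j/n_j)\sum_r(-1)^ru_{k_r}$. Then $x\in V$ is $j$-exact by Lemma \ref{exact}, and $\|x\|\ge|g(x)|\ge c$. Since this is possible for every $j$, the choice of $(z_i)_i$ allows us to construct recursively an infinite dependent sequence $(x_k)_k$ in $V$ with $\|x_k\|\ge c$. It is a block basis of $(v_k)_k$. The series $\sum_kx_k$ diverges, and its partial sums are bounded by Proposition \ref{main estimate}. By (F4), $(v_k)_k$ is not boundedly complete.
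\end{proof}

\section{Operators on the space $\X$}

We prove that an operator acts asymptotically as one scalar on all rapidly increasing sequences in its domain. Parts (iii) and (iv) of the Theorem both follow from this.

Let $Y$ be a closed subspace of $\X$ and let $T:Y\to\X$ be a bounded linear operator. Denote by $\Lambda$ the set of all points of $\R^2$ of the form
\[
(\rho,\tau)=\lim_k\big(h_k(u_k),h_k(Tu_k)\big),
\]
where $(u_k)_k$ is a RIS in $Y$ and $(h_k)_k$ is escaping.

\begin{lem}\label{line}
If $(\rho,\tau)$ and $(\rho',\tau')$ belong to $\Lambda$, then $\rho'\tau=\rho\tau'$.
\end{lem}

\begin{proof}
The assertion is not affected if either point is multiplied by a positive number. By Remark \ref{standard} we may thus assume that both points come from standard RIS and that $\rho,\rho'\in\Q\cap[-1,1]$.

We first claim that for all $i\in\N$ and $\e>0$ there are an $i$-exact vector $x\in Y$, a vector $y\in c_{00}$ with $i<y$, and $g\in W_i$ such that
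\begin{equation}\label{triple}
|g(x)-\rho|\le\e,\qquad|g(y)-\tau|\le\e,\qquad\|Tx-y\|\le\e.
\end{equation}
Let $(u_k)_k$ and $(h_k)_k$ define $(\rho,\tau)$. By Corollary \ref{shrinking} and (F1), we may assume that $\|Tu_k-v_k\|\to0$ for some block sequence $(v_k)_k$. Choose $p\ge i$ such that, for $k>p$,
\[
|h_k(u_k)-\rho|\le\e,\qquad|h_k(v_k)-\tau|\le\e,\qquad\|Tu_k-v_k\|\le\e/m_i.
\]
Lemma \ref{ramsey} gives $p<k_1<\cdots<k_{n_i}$ and $g\in W_i$. The vectors
\[
x=\frac{m_i}{n_i}\sum_{r=1}^{n_i}(-1)^ru_{k_r},\qquad y=\frac{m_i}{n_i}\sum_{r=1}^{n_i}(-1)^rv_{k_r}
\]
satisfy \eqref{triple}, and $x$ is $i$-exact by Lemma \ref{exact}. This proves the claim, which holds equally for $(\rho',\tau')$.

Now fix $j$, and put $N=n_j$ and $\e=1/N$. Define
\[
(\rho_r,\tau_r,\al_r)=\begin{cases}(\rho,\tau,\rho')&\text{if $r$ is odd,}\\(\rho',\tau',-\rho)&\text{if $r$ is even.}\end{cases}
\]
The numbers $\al_r\rho_r$ are alternately $\rho\rho'$ and $-\rho\rho'$, whereas
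\[
\sum_{r=1}^N\al_r\tau_r=\frac N2(\rho'\tau-\rho\tau').
\]
Starting from $\xi_0=0$, we choose $j_r$, $x_r$, $y_r$, $g_r$ and $\xi_r$ for $r=1,\ldots,N$, with $x_r$, $y_r$, $g_r$ supported in $(\xi_{r-1},\xi_r)$. First take $j_r>\max\{j,\xi_{r-1}\}$ such that
\[
\|z_{j_r}-(x_1+\cdots+x_{r-1})\|_{\ell_1}\le1.
\]
Next let $x_r,y_r,g_r$ be given by the claim, for $i=j_r$ and the point $(\rho_r,\tau_r)$. For $1\le t<r$, the functional $\sum_{s=t}^{r-1}\al_sg_s$ has coefficients in $[-1,1]$, so
\[
\Big|\sum_{s=t}^{r-1}\al_sg_s(z_{j_r})\Big|\le1+\Big|\sum_{s=t}^{r-1}\al_sg_s(x_s)\Big|\le2+\Big|\sum_{s=t}^{r-1}\al_s\rho_s\Big|\le3\le K_{j_r}.
\]
Thus (C3) holds. Lemma \ref{extend} gives $\xi_r$ of weight $j$, beyond the supports of $x_r$, $y_r$ and $g_r$, whose analysis is that of $\xi_{r-1}$ followed by $(\al_r,j_r,g_r,\xi_r)$. This completes step $r$.

The sequence $(x_r)_{r=1}^N$ is dependent. By Proposition \ref{main estimate}, \eqref{triple} and \eqref{between},
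\[
4\|T\|+1\ge\Big|e_{\xi_N}^*\Big(\sum_{r=1}^Ny_r\Big)\Big|=\frac1{m_j}\Big|\sum_{r=1}^N\al_rg_r(y_r)\Big|\ge\frac{n_j}{2m_j}|\rho'\tau-\rho\tau'|-\frac1{m_j}.
\]
Letting $j\to\infty$ finishes the proof.
\end{proof}

\begin{prp}\label{scalar}
There is $\la\in\R$ such that $\|Tu_k-\la u_k\|\to0$ for every RIS $(u_k)_k$ in $Y$.
\end{prp}

\begin{proof}
If every RIS in $Y$ is norm null, any $\la$ will do. Otherwise Lemma \ref{detect} gives a point $(\rho,\tau)\in\Lambda$ with $\rho\ne0$. Put $\la=\tau/\rho$. By Lemma \ref{line}, $\tau'=\la\rho'$ for every $(\rho',\tau')\in\Lambda$.

Suppose that $(u_k)_k$ is a RIS in $Y$ with $\inf_k\|Tu_k-\la u_k\|>0$. The sequence $(Tu_k-\la u_k)_k$ is weakly null. By (F1) and Lemma \ref{detect}, after passing to a subsequence there is an escaping $(h_k)_k$ such that $h_k(Tu_k)-\la h_k(u_k)$ has a non-zero limit. A further subsequence defines a point $(\rho',\tau')\in\Lambda$ with $\tau'\ne\la\rho'$, a contradiction.
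\end{proof}

\begin{thm}\label{hi}
The space $\X$ is hereditarily indecomposable. In particular, it does not contain $c_0$.
\end{thm}

\begin{proof}
Otherwise there are infinite dimensional closed subspaces $Y_0$ and $Y_1$ whose unit spheres are at positive distance from each other. By (F3) we may assume that each is the closed span of a normalized block sequence. Let $T$ be the projection of $Y=Y_0\oplus Y_1$ onto $Y_1$ along $Y_0$, and let $\la$ be given by Proposition \ref{scalar}. By Proposition \ref{ris exist}, both $Y_0$ and $Y_1$ contain a normalized RIS. The first forces $\la=0$ and the second forces $\la=1$, a contradiction.
\end{proof}

\begin{thm}\label{spc}
For every bounded linear operator $T:\X\to\X$ there is $\la\in\R$ such that $T-\la I$ is compact.
\end{thm}

\begin{proof}
Take $\la$ from Proposition \ref{scalar}, with $Y=\X$, and apply Proposition \ref{ris test} to $T-\la I$.
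\end{proof}

Proposition \ref{local}, Corollary \ref{shrinking} and Theorems \ref{no bc}, \ref{hi} and \ref{spc} together prove the Theorem stated in the introduction.

\end{document}
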